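\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sep}{\mathfrak{S}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\med}{med}

\begin{document}
\title[Derivations from $C^*$-subalgebras]{Continuity of derivations from $C^*$-subalgebras into algebras of locally measurable operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be a $C^*$-subalgebra of an arbitrary von Neumann algebra $\M$. We give a necessary and sufficient condition for all derivations from $\A$ into the algebra $LS(\M)$ of locally measurable operators to be continuous in the local measure topology. It holds whenever the finite type $I$ summand of $\A''$ is atomic. By means of a similarity theorem for groups that are bounded in measure, we then show that a continuous derivation is the sum of an inner derivation and a central multiple of a bounded derivation into $\M$. For finite $\M$, all derivations from $\A$ into $LS(\M)$ are inner if and only if the type $I$ summand of $\A''$ is atomic.
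\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Ringrose \cite{Ri}, a derivation from a $C^*$-algebra into a Banach bimodule is always continuous. The $*$-algebra $LS(\M)$ of locally measurable operators affiliated with a von Neumann algebra $\M$, with its local measure topology $t(\M)$, is in general not even locally convex, and Ringrose's theorem fails for it. Indeed, the algebra of measurable functions on an atomless probability space has discontinuous derivations \cite{BCS06}. It is natural to ask whether this is the only way in which the theorem can fail.

For derivations defined on all of $\M$ the answer is known. Algebras of types $I$ and $III$ were treated in \cite{AAK,AK,BdPS}. Ber, Chilin and Sukochev proved continuity for every properly infinite $\M$ \cite{BCS13}, and later showed that continuous derivations of $LS(\M)$ are inner \cite{BCS14}. The remaining type $II_1$ case was settled by Ber, Kudaybergenov and Sukochev \cite{BKS}. Thus all derivations from $\M$ into $LS(\M)$ are continuous, and inner, exactly when the finite type $I$ summand of $\M$ is atomic.

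In that setting the spectral projections of the values of a derivation belong to its domain. This is lost when the domain is a $C^*$-subalgebra $\A\subset\M$, which may have no non-trivial projections at all. The results for subalgebras known to us concern normed or quasi-normed ranges. The latest, due to Gao, Huang, Xu and Zhu \cite{GHXZ}, gives innerness of derivations from $\A$ into noncommutative $L_p$-spaces for $0<p<\infty$. The algebra $LS(\M)$ is the endpoint $p=0$ of this scale. It cannot be reached through a general theorem on complete metrizable bimodules: Huang, Kudaybergenov, Sukochev and Yan \cite{HKSY} have constructed discontinuous derivations of free group factors into such bimodules.

In this paper we solve the continuity problem for every inclusion $\A\subset\M$. Theorem \ref{main} states that a discontinuous derivation $\A\to LS(\M)$ exists if and only if there is a non-zero projection $e\in\A'\cap\M$ such that $\A''e$ is a diffuse algebra of type $I_n$, $n<\infty$, and every sequence of its projections decreasing to zero converges to zero in $t(\M)$. In that case the commutative example can be transplanted to $\A''e$, so it is indeed the only obstruction. In particular, \emph{if the finite type $I$ summand of $\A''$ is atomic, then every derivation from $\A$ into $LS(\M)$ is continuous, whatever the algebra $\M$.} The continuity theorems quoted above are the case $\A=\M$.

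We then describe the continuous derivations. By Theorem \ref{structure}, each of them is an inner derivation plus a central multiple of a bounded derivation $\A\to\M$. The second term can be dropped if $\M$ is finite, but not in general (Proposition \ref{example}). The main step is Theorem \ref{groups}, which implies that, for finite $\M$, a group of invertible affiliated operators that is bounded in measure is similar to a group of unitaries. This extends the theorem of Vasilescu and Zsid\'o \cite{VZ} on norm bounded groups. It is also a noncommutative counterpart of the theorem of Moore and Schmidt \cite{MS} that tight cocycles are coboundaries.

Section 3 deals with continuity. It combines the classical separating space and gliding hump techniques \cite{Da} with Pfitzner's weak compactness criterion \cite{Pf} and a maximal rank argument going back to Flanders \cite{Fl}. Towers of matrix subalgebras were used in the study of derivations in \cite{BKS20}. Bounded groups are studied in Section 4. Averages are not available there, and we replace them by a median, defined through the fixed point equation for operator means of \cite{LP,HL}. Its use along a random walk is modelled on the amenability and metric ergodicity of the Poisson boundary (see \cite{BF}). Section 5 contains the applications to innerness.

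Our references are \cite{Tak} for von Neumann algebras and \cite{Ye} and \cite[Section 2]{BCS13} for locally measurable operators.

\section{Preliminaries}

Let $\M$ be a von Neumann algebra with center $\Z(\M)$. We write $l(x)$ and $r(x)$ for the left and right supports of an operator $x$, and $E_t^\perp(x)$ for the spectral projection of a self-adjoint $x$ corresponding to $(t,\infty)$. A closed densely defined operator $x$ affiliated with $\M$ is \emph{locally measurable} if there are central projections $z_n\uparrow\one$ and numbers $t_n$ such that each $z_nE_{t_n}^\perp(|x|)$ is finite. These operators form a complete topological $*$-algebra $(LS(\M),t(\M))$. If $\M$ is finite, then $LS(\M)$ is the algebra $S(\M)$ of all affiliated operators. For every partition $\{z_i\}$ of $\one$ into central projections, $LS(\M)$ is the topological direct product of the algebras $LS(z_i\M)$. This will allow us to assume that $\Z(\M)$ is $\sigma$-finite, and we do so in the rest of this section.

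Write $\Z(\M)=L^\infty(Y,\mu)$ with a probability measure $\mu$. Fix a faithful normal trace $\tau$ on $\M$ which is semifinite on the semifinite summand. On the type $III$ summand it takes only the values $0$ and $\infty$. For a projection $p$, let $\D(p):Y\to[0,\infty]$ be the density of $z\mapsto\tau(zp)$ with respect to $\mu$. Then $\D$ is a dimension function, and $p$ is finite if and only if $\D(p)<\infty$ almost everywhere. Put
$$
m(p)=\int_Y\min\{1,\D(p)\}\,d\mu,\qquad \rk(x)=m(l(x))=m(r(x)).
$$
The function $m$ is faithful, subadditive, monotone for the comparison of projections, continuous along increasing nets, and additive over central decompositions. Hence
$$
\rk(x+y)\le\rk(x)+\rk(y),\qquad \rk(axb)\le\rk(x)\qquad(a,b,x,y\in LS(\M)).
$$
A closed densely defined affiliated operator $x$ is locally measurable if and only if $m(E_t^\perp(|x|))\to0$ as $t\to\infty$. A subset of $LS(\M)$ is $t(\M)$-bounded if and only if this convergence is uniform on it. The usual convergence criterion \cite[Section 2]{BCS13} says that $x_\alpha\to0$ in $t(\M)$ if and only if $m(E_t^\perp(|x_\alpha|))\to0$ for each $t>0$.

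Define
$$
\|x\|_0=\inf\{\|y\|+\rk(x-y):\ y\in\M\}.
$$
Clearly $\|x\|_0\le t+m(E_t^\perp(|x|))$. If $\|y\|\le t$, then $E_t^\perp(|x|)\wedge r(x-y)^\perp=0$, so $\|x\|_0<t$ implies $m(E_t^\perp(|x|))<t$. Therefore $\|\cdot\|_0$ is an $F$-norm defining $t(\M)$. It does not increase under multiplication by contractions, and
\begin{equation}\label{rksup}
\rk(x)=\sup_{t>0}\|tx\|_0 .
\end{equation}
In particular, $\rk$ is lower semicontinuous for $t(\M)$.

Let $\Psi$ be the set of normal positive functionals $\psi$ on $\M$ such that $\psi(q)\le m(q)$ for all projections $q$. We say that $\psi$ \emph{lives on} $p$ if $\psi(p^\perp)=0$.

\begin{lemma}\label{psi}
For every projection $p\in\M$,
$$m(p)=\sup\{\psi(\one):\ \psi\in\Psi\text{ lives on }p\}.$$
\end{lemma}
\begin{proof}
Only the inequality $\le$ needs proof, and we may treat the semifinite and type $III$ summands separately. In the semifinite case we may assume $\tau(p)<\infty$. Put $h=1/\max\{1,\D(p)\}$ and $\psi(x)=\tau(hpxp)$. Then $\psi(\one)=m(p)$. For a projection $q$ we have $pqp\le l(pq)$, so
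$$\psi(q)\le\int_Y h\min\{\D(p),\D(q)\}\,d\mu\le m(q).$$
In the type $III$ case $m(q)=\mu(c(q))$, where $c(q)$ is the central support. Extend the functional $zp\mapsto\mu(zc(p))$ from $\Z(\M)p$ to a normal positive functional $\psi_0$ on $p\M p$, and put $\psi(x)=\psi_0(pxp)$. Then $\psi(\one)=m(p)$ and $\psi(q)\le\psi(c(q))\le m(q)$.
\end{proof}

\begin{lemma}\label{lsc}
If $x_\alpha\to x$ strongly in $\M$, then $\rk(x)\le\sup_\alpha\rk(x_\alpha)$.
\end{lemma}
\begin{proof}
Let $h$ be a weak$^*$ cluster point of $l(x_\alpha)$. From $l(x_\alpha)x_\alpha=x_\alpha$ we get $hl(x)=l(x)$. If $\psi\in\Psi$ lives on $l(x)$, then $\psi(\one)=\psi(h)\le\sup_\alpha\rk(x_\alpha)$. Now apply Lemma \ref{psi}.
\end{proof}

\begin{lemma}\label{mon}
A $t(\M)$-bounded increasing net $\{x_\alpha\}$ in $LS_+(\M)$ has a supremum $x\in LS_+(\M)$, and $m(E_{2t+1}^\perp(x))\le2\sup_\alpha m(E_t^\perp(x_\alpha))$ for $t>0$.
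\end{lemma}
\begin{proof}
Let $(\one+x_\alpha)^{-1}\downarrow h\in\M$ and $\beta=\sup_\alpha m(E_t^\perp(x_\alpha))$. Let $p$ be the spectral projection of $h$ for $[0,(2t+2)^{-1}]$. If $\psi\in\Psi$ lives on $p$, then
$$
\frac{\psi(\one)}{2t+2}\ge\psi(h)=\lim_\alpha\psi((\one+x_\alpha)^{-1})\ge\frac{\psi(\one)-\beta}{t+1}.
$$
Hence $m(p)\le2\beta$. Letting $t\to\infty$, we see that $h$ is injective and that $x=h^{-1}-\one$ is locally measurable. It is the supremum because inversion reverses the order.
\end{proof}

We shall use three known theorems. Let $\A$ be a unital $C^*$-algebra of operators and $\N=\A''$.
\begin{itemize}
\item[(L)] (Noncommutative Lusin theorem, \cite[Theorem II.4.15]{Tak}.) Given $a\in\N$, a normal state $\nu$ of $\N$ and $\eps>0$, there is $a'\in\A$ with $\|a'\|\le2\|a\|$ and $\nu(r(a-a'))<\eps$.
\item[(P)] (Pfitzner, \cite[Theorem 1]{Pf}.) If a bounded set $K\subset\A^*$ is not relatively weakly compact, then there are pairwise orthogonal self-adjoint contractions $a_n\in\A$ and $\psi_n\in K$ with $\inf_n|\psi_n(a_n)|>0$.
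\item[(A)] (Akemann, \cite[Theorem III.5.4]{Tak}.) If $K\subset\N_*$ is relatively weakly compact, then there is a normal state $\varphi$ of $\N$ such that, for projections $q_k\in\N$, $\varphi(q_k)\to0$ implies $\sup_{\psi\in K}|\psi(q_k)|\to0$.
\end{itemize}

\section{Continuity of derivations from $\A$ into $LS(\M)$}

Let $\A$ be a $C^*$-subalgebra of a von Neumann algebra $\M$ and put $\N=\A''$. A \emph{derivation} is a linear map $\delta:\A\to LS(\M)$ with $\delta(xy)=\delta(x)y+x\delta(y)$. It is \emph{inner} if it equals $\delta_b=[b,\cdot\,]$ for some $b\in LS(\M)$. We always assume $\one\in\A$. This loses nothing, since otherwise $\delta$ extends by $\delta(\one)=0$. Unless stated otherwise, continuity refers to the norm on $\A$ and to $t(\M)$ on $LS(\M)$.

A non-zero projection $e\in\A'\cap\M$ will be called \emph{exceptional} if
\begin{itemize}
\item[(E1)] $\N e$ is of type $I_n$ for some $n<\infty$ and has no minimal projections;
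\item[(E2)] every sequence of projections $q_k\downarrow0$ in $\N e$ tends to zero in $t(\M)$.
\end{itemize}
Condition (E2) is automatic if $e$ is a finite projection of $\M$.

If $v=u|v|\in\A$, then $u|v|^{1/2}$ and $|v|^{1/2}$ belong to $\A$. The Leibniz rule for their product gives
\begin{equation}\label{local}
l(v)^\perp\delta(v)\,r(v)^\perp=0 .
\end{equation}
In particular, for each projection $z\in\Z(\M)$, the map $zx\mapsto z\delta(x)$ is a well-defined derivation $z\A\to LS(z\M)$.

In Lemmas \ref{hump}--\ref{two} we assume that $\Z(\M)$ is $\sigma$-finite and that $\delta$ is a discontinuous derivation with $\delta(x^*)=\delta(x)^*$. Its \emph{separating space}
$$
\Sep=\{\eta\in LS(\M):\ \delta(x_k)\to\eta\text{ for some }x_k\in\A\text{ with }\|x_k\|\to0\}
$$
is a closed self-adjoint subspace, and $\Sep\ne0$ by the closed graph theorem. An \emph{elementary operator over} $\A$ (or $\N$) is a map $T\xi=\sum_{j=1}^na_j\xi b_j$ on $LS(\M)$ with coefficients in $\A$ (or $\N$). If $T$ is elementary over $\A$, the Leibniz rule shows that $T\delta-\delta T$ is continuous. So if $\|x_k\|\to0$ and $\delta(x_k)\to\eta$, then $\delta(Tx_k)\to T\eta$. Thus $\Sep$ is an $\A$-bimodule.

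\begin{lemma}\label{hump}
Let $\eta_n\in\Sep$, and let $S_n,T_n$ be elementary operators over $\A$ with $\|T_n\xi\|_0\le C\|\xi\|_0$ for all $n$ and $\xi$. Then there are $y_j\in S_j(\A)$ with $\sum\|y_j\|<\infty$ and $\lambda_n>0$ such that
$$
T_nS_n\eta_n+\delta(v_n)\to0,\qquad\text{where}\quad v_n=\lambda_n^{-1}T_n\Big(\sum_{j>n}y_j\Big).
$$
\end{lemma}
\begin{proof}
Take $\eps_n>0$ such that $\|(T_n\delta-\delta T_n)x\|_0<1/n$ when $\|x\|\le\eps_n$. Given $y_1,\dots,y_{n-1}$, choose $\lambda_n\ge n$ with $\|\lambda_n^{-1}\delta(y_1+\dots+y_{n-1})\|_0<1/n$. Then choose $y_n\in S_n(\A)$ with
$$
\|y_n\|\le2^{-n}\min\{1,\eps_1,\dots,\eps_{n-1}\},\qquad\|\lambda_n^{-1}\delta(y_n)-S_n\eta_n\|_0<1/n .
$$
Put $y=\sum_jy_j$ and $w_n=\lambda_n^{-1}\sum_{j>n}y_j$. Since $\lambda_n^{-1}\delta(y)\to0$, we have $S_n\eta_n+\delta(w_n)\to0$. It remains to apply $T_n$ and to note that $\|w_n\|\le\eps_n$.
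\end{proof}

Let $z_0$ be the least projection in $\Z(\N)$ with $z_0\eta=\eta$ for all $\eta\in\Sep$. For a normal tracial state $\nu$ on $\N$, write $\rk_\nu(x)=\nu(l(x))=\nu(r(x))$.

\begin{lemma}\label{trace}
There are a normal tracial state $\nu$ on $\N$ with support $z_0$ and a non-decreasing function $\kappa$ with $\lim_{t\to0}\kappa(t)=0$ such that
$$
\rk(x\eta)\le\kappa(\rk_\nu(x)),\qquad\rk(\eta x)\le\kappa(\rk_\nu(x))\qquad(x\in\N,\ \eta\in\Sep).
$$
\end{lemma}
\begin{proof}
For $x\in\N$ put $f(x)=\sup_{\eta\in\Sep}\rk(x\eta)$. Since $\rk(y\eta)=\rk(y\,l(\eta))$, Kaplansky's density theorem and Lemma \ref{lsc} give $\rk(xa\eta)\le f(x)$ for all $a\in\N$. Hence $f(axb)\le f(x)$ for $a,b\in\N$, and the weakly closed ideal $\{f=0\}$ equals $z_0^\perp\N$.

We claim that $f(a_n)\to0$ for pairwise orthogonal self-adjoint contractions $a_n\in\A$. Otherwise, along a subsequence, $\rk(a_n^2\eta_n)=\rk(a_n\eta_n)>c>0$ for some $\eta_n\in\Sep$. By \eqref{rksup} we may rescale $\eta_n$ so that $\|a_n^2\eta_n\|_0>c$. Apply Lemma \ref{hump} with $S_n\xi=T_n\xi=a_n\xi$. Then $v_n=0$, so $a_n^2\eta_n\to0$, a contradiction.

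Let $K\subset\N_*$ consist of the restrictions of those $\psi\in\Psi$ that live on a projection $p=l(a\eta)$ with $a\in\N$, $\eta\in\Sep$. For such a $\psi$ and a contraction $x\in\N$,
$$
|\psi(x)|=|\psi(xp\,r(xp))|\le\psi(r(xp))^{1/2}\le\rk(xa\eta)^{1/2}\le f(x)^{1/2}.
$$
By the claim and (P), $K$ is relatively weakly compact in $\A^*$, and hence in its closed subspace $\N_*$. For a projection $q\in\N$, Lemma \ref{psi} applied to $l(q\eta)\le q$ gives $f(q)\le\sup_{\psi\in K}\psi(q)$. So by (A) there is a normal state $\varphi$ such that $\varphi(q_k)\to0$ implies $f(q_k)\to0$.

It follows that $\varphi$ is faithful on $z_0\N$. If a non-zero central $z\le z_0$ were properly infinite, there would be pairwise orthogonal $q_k\sim z$, and $0<f(z)=f(q_k)\to0$. So $z_0\N$ is finite and $\sigma$-finite, and there is a normal tracial state $\nu$ with support $z_0$. If $\nu(q_k)\to0$, then $z_0q_k\to0$ strongly, so $f(q_k)=f(z_0q_k)\to0$. Put $\kappa(t)=\sup\{f(q):\nu(q)\le t\}$. The first inequality follows from $f(x)\le f(r(x))$, and the second by taking adjoints.
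\end{proof}

We note two consequences. First, by \eqref{local},
$$\eta=l(v)^\perp(\eta+\delta(v))r(v)^\perp+l(v)\eta+l(v)^\perp\eta\,r(v),$$
and therefore
\begin{equation}\label{key}
\|\eta\|_0\le\|\eta+\delta(v)\|_0+2\kappa(\rk_\nu(v))\qquad(\eta\in\Sep,\ v\in\A).
\end{equation}
Second, let $T$ be elementary over $\N$ and let $\eps>0$. Applying (L) to its coefficients, we obtain an elementary operator $T'$ over $\A$, with coefficients at most twice as large in norm, such that
$$
\rk_\nu(Tx-T'x)\le\eps\quad(x\in\N),\qquad\rk(T\eta-T'\eta)\le\eps\quad(\eta\in\Sep).
$$
We call $T'$ an \emph{$\eps$-approximant} of $T$. Since $\Sep$ is closed, it follows that $\Sep$ is an $\N$-bimodule.

\begin{lemma}\label{fd}
Every $\eta\in\Sep$ commutes with $\Z(\N)$, and $z_0\N$ has no finite-dimensional direct summand.
\end{lemma}
\begin{proof}
It suffices to show that $T\Sep=0$ whenever $T$ is elementary over $\N$ and $T(\A)$ is finite-dimensional. The two assertions then follow by taking $T\xi=[z,\xi]$ and $T\xi=z\xi$ with $z\in\Z(\N)$.

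Write $Tx=\sum_{i=1}^n\theta_i(x)b_i$ for $x\in\A$, with $\theta_i\in\A^*$ and $b_i\in\N$. Take an $\eps$-approximant $T'$ and $b_i'\in\A$ with $\sum_i\rk_\nu(b_i-b_i')\le\eps$. Let $\|x_k\|\to0$ and $\delta(x_k)\to\eta$. The elements $v_k=\sum_i\theta_i(x_k)b_i'-T'x_k$ satisfy $\rk_\nu(v_k)\le2\eps$ and $\delta(v_k)\to-T'\eta$. By \eqref{key}, $\|T'\eta\|_0\le2\kappa(2\eps)$. Hence $\|T\eta\|_0\le\eps+2\kappa(2\eps)$ for every $\eps>0$.
\end{proof}

\begin{lemma}\label{flanders}
Let $F\subset\N$ be a full matrix algebra whose unit $z$ lies in $\Z(\N)$, and let $L$ be the space of elements of $z\Sep$ that commute with $F$. Then $\rk(\xi)\le4\sup_{\eta\in L}\rk(\eta)$ for every $\xi\in z\Sep$.
\end{lemma}
\begin{proof}
Let $e_{ij}$, $1\le i,j\le n$, be matrix units of $F$. Then $\xi=\sum e_{ij}\xi_{ij}$, where $\xi_{ij}=\sum_se_{si}\xi e_{js}\in L$. Denote the supremum by $\rho$ and take $\eta\in L$ with $\rk(\eta)>\rho-\eps$. The projections $p=l(\eta)$ and $q=r(\eta)$ commute with $F$. For $\zeta\in L$,
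$$
(p+t^{-1}p^\perp)(\eta+t^2\zeta)(q+t^{-1}q^\perp)\to\eta+p^\perp\zeta q^\perp\qquad(t\to0).
$$
By lower semicontinuity of the rank, $m(p+p')\le\rho$, where $p'=l(p^\perp\zeta q^\perp)$. Let $c\in\Z(\M)$ be the indicator of $\{\D(p)\le1/2\}$. Then $\mu(c^\perp)\le2m(p)\le2\rho$ and
$$\tfrac12m(cp')\le m(p+p')-m(p)<\eps.$$
Applying this to each $\xi_{ij}$ gives $\rk(cp^\perp\xi q^\perp)\le2n^2\eps$. Consequently
$$\rk(\xi)\le\mu(c^\perp)+m(p)+m(q)+2n^2\eps\le4\rho+2n^2\eps.\qedhere$$
\end{proof}

\begin{lemma}\label{two}
The algebra $z_0\N$ is of type $I$.
\end{lemma}
\begin{proof}
Suppose that $z\N$ is of type $II_1$ for a non-zero central $z\le z_0$. Take $\xi\in z\Sep$ and $c>0$ with $\rk(\xi)>4c$. Choose commuting copies $F_1,F_2,\dots$ of $M_2(\mathbb C)$ in $z\N$, each with unit $z$, and anticommuting self-adjoint unitaries $u_n,w_n$ of $F_n$. By Lemma \ref{flanders} there is $\zeta_n\in z\Sep$ of rank greater than $c$ which commutes with $F_1,\dots,F_n$. Put $\eta_n=w_n\zeta_n$ and $T_n=[u_n,\cdot\,]$. Then $T_n\eta_n=2u_nw_n\zeta_n$, so after rescaling $\zeta_n$ we have $\|T_n\eta_n\|_0>c$.

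Let $S_nx=\sum_se_{s1}xe_{1s}$, where the $e_{ij}$ are matrix units of the algebra generated by $z,F_1,\dots,F_{n-1}$. Then $S_n\eta_n=\eta_n$, and $T_nS_j=0$ for $j>n$. Take $2^{-n}$-approximants $S_n'$ and $T_n'=[u_n',\cdot\,]$, with $\|u_n'\|\le2$, and apply Lemma \ref{hump} to them. Writing $y_j=S_j'x_j$, we get
$$
\rk_\nu(v_n)\le2^{-n}+\sum_{j>n}\rk_\nu\big(T_n(S_j'-S_j)x_j\big)\le3\cdot2^{-n}.
$$
So $T_n'S_n'\eta_n\to0$ by \eqref{key}. On the other hand,
$$
T_n'S_n'\eta_n-T_n\eta_n=(T_n'-T_n)S_n'\eta_n+T_n(S_n'-S_n)\eta_n
$$
has rank at most $3\cdot2^{-n}$. This contradicts $\|T_n\eta_n\|_0>c$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\A$ be a $C^*$-subalgebra of an arbitrary von Neumann algebra $\M$. The following conditions are equivalent:

(i). Every derivation $\A\to LS(\M)$ is continuous from the norm topology to $t(\M)$;

(ii). Every derivation $\A\to LS(\M)$ is continuous from $t(\M)$ to $t(\M)$;

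(iii). There is no exceptional projection in $\A'\cap\M$.

In particular, (i) and (ii) hold if the finite type $I$ summand of $\A''$ is atomic.
\end{theorem}
\begin{proof}
$(iii)\Rightarrow(i)$. Let $\delta$ be discontinuous. Then so is $z\delta$ for some $\sigma$-finite projection $z$ of $\Z(\M)$. An exceptional projection for $z\A\subset z\M$ is exceptional for $\A\subset\M$, so we may assume that $\Z(\M)$ is $\sigma$-finite. Splitting $\delta$ into real and imaginary parts, we may also assume $\delta(x^*)=\delta(x)^*$.

By Lemmas \ref{trace}, \ref{fd} and \ref{two}, there is a non-zero central $z\le z_0$ such that $z\N=M_n(\mathbb C)\otimes\Z(z\N)$ has no minimal projections. By Lemma \ref{flanders}, some non-zero $\eta\in z\Sep$ commutes with $M_n(\mathbb C)$, and hence with $\N$. So $e=l(\eta)\in\A'\cap\M$. The map $x\mapsto xe$ is an isomorphism of $z'\N$ onto $\N e$ for some central $z'\le z$, which gives (E1). If $q_k\downarrow0$ in $z'\N$, then
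$$m(q_ke)=\rk(q_k\eta)\le\kappa(\nu(q_k))\to0,$$
which gives (E2).

$(i)\Rightarrow(iii)$. Let $e$ be exceptional. Cutting it by a central projection of $\N$, we may assume that $\N e=M_n(L^\infty(X))$ for an atomless probability space $X$. By (E2), every operator affiliated with $\N e$ is locally measurable with respect to $\M$. Thus $M_n(L^0(X))\subset LS(\M)$.

By \cite{BCS06}, $L^0(X)$ has a non-zero derivation $\partial$. It vanishes on idempotents, so it commutes with multiplication by them, and $\partial c\ne0$ for some $c\in L^\infty(X)$. Apply $\partial$ entrywise and define a derivation on $\A$ by $\delta(x)=\partial(xe)$. Subtracting simple functions from $c$, we obtain $c_k$ with $\|c_k\|\to0$ and $\partial c_k=\partial c$. We regard these as scalar matrices. By (L) there are $x_k\in\A$ with $\|x_k\|\to0$ and $x_ke=c_k$ outside a set $X_k$ of measure at most $2^{-k}$. Then $\delta(x_k)-\partial c$ is supported on $\bigcup_{j\ge k}X_j$. By (E2), $\delta(x_k)\to\partial c\ne0$, so $\delta$ is discontinuous.

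$(i)\Rightarrow(ii)$. It suffices to estimate $z\delta$ for each $\sigma$-finite projection $z$ of $\Z(\M)$; we suppress $z$. Given $\eps>0$, choose continuous $g,h:[0,\infty)\to[0,1]$ such that $g=1$ on $[0,2\eps]$, $g=0$ on $[3\eps,\infty)$, $h=0$ on $[0,\eps]$ and $h=1$ on $[2\eps,\infty)$. For $x\in\A$ put $y=xg(|x|)$ and $v=x-y$. Then $\|y\|\le3\eps$ and $v=vh(|x|)$. The Leibniz rule gives $\rk(\delta(v))\le2m(E_\eps^\perp(|x|))$, so
\begin{equation}\label{upgrade}
\|\delta(x)\|_0\le\sup\{\|\delta(y)\|_0:\ y\in\A,\ \|y\|\le3\eps\}+2m(E_\eps^\perp(|x|)).
\end{equation}
This proves (ii), and $(ii)\Rightarrow(i)$ is obvious.

The last assertion holds because $\N e$ is isomorphic to a direct summand of $\N$.
\end{proof}

\begin{corollary}\label{unb}
Let $\N\subset\M$ be a von Neumann subalgebra whose finite type $I$ summand is atomic. Let $\mathcal B\supset\N$ be a subalgebra of $LS(\M)$ consisting of operators affiliated with $\N$. Then every derivation $\mathcal B\to LS(\M)$ is $t(\M)$-continuous.
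\end{corollary}
\begin{proof}
The restriction to $\A=\N$ is continuous by Theorem \ref{main}. For $x\in\mathcal B$ the elements $xg(|x|)$ and $h(|x|)$ lie in $\N$, so \eqref{upgrade} remains valid.
\end{proof}

For $\N=\M$ properly infinite, Corollary \ref{unb} is the continuity theorem of \cite{BCS13}. For $\N=\M$ of type $II_1$ it is the continuity part of \cite{BKS}.

\section{Bounded groups of invertible operators in $LS(\M)$}

Let $GL(\M)$ be the group of invertible elements of $LS(\M)$ and let $P(\M)$ be the set of its positive elements. An operator that majorizes an element of $P(\M)$ belongs to $P(\M)$. The group acts on $LS_+(\M)$ by $g\cdot x=gxg^*$. Until Theorem \ref{groups} we assume that $\Z(\M)$ is $\sigma$-finite.

For $x,y\in LS_+(\M)$ and $t\ge1$ put
\begin{gather*}
\Delta_t(x,y)=\inf\{\rk(k):\ k\in LS_+(\M),\ x\le ty+k\},\\
d_t(x,y)=\Delta_t(x,y)+\Delta_t(y,x).
\end{gather*}
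These quantities are $GL(\M)$-invariant and additive over central decompositions, and $d_{st}(x,y)\le d_s(x,u)+d_t(u,y)$. If $x,y\in P(\M)$ and $z$ is a central projection, then the infimum in $\Delta_t(zx,zy)$ is attained, and
\begin{equation}\label{Delta}
\Delta_t(zx,zy)=m\big(zE_t^\perp(y^{-1/2}xy^{-1/2})\big).
\end{equation}
Indeed, we may take $y=\one$. Then $k=zxE_t^\perp(x)$ is admissible, and every admissible $k$ satisfies $zE_t^\perp(x)\wedge r(k)^\perp=0$. In particular, $d_t(zx,z)=d_t(zx^{-1},z)$.

Let $\lambda$ be a finitely additive probability on all subsets of a set $I$. Bounded families in $\M$ are integrated against $\lambda$ in the weak$^*$ sense. Fix central projections $z_i$, $i\in I$, such that $\zeta=\int z_i\,d\lambda\ge\frac12\one$, and put
$$
\mathbb E(y_i)=\zeta^{-1}\int z_iy_i\,d\lambda .
$$
This is a positive unital $\M$-bimodule map. A family $a=(a_i)$ in $P(\M)$ is called \emph{tight} if
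$$
\beta_a(t)=\int d_t(z_ia_i,z_i)\,d\lambda\to0\qquad(t\to\infty).
$$
Let $\phi(s)=s/(1+s)$. For $x\in P(\M)$ define
$$
\Phi_a(x)=\mathbb E\big(\phi(x^{-1/2}a_ix^{-1/2})\big),\qquad T_a(x)=2x^{1/2}\Phi_a(x)x^{1/2}.
$$
The parallel sum $x:a_i=(x^{-1}+a_i^{-1})^{-1}$ equals $x^{1/2}\phi(x^{-1/2}a_ix^{-1/2})x^{1/2}$. If $s\in GL(\M)$ and $s^{-1}x^{1/2}\in\M$, the bimodule property therefore gives
$$
T_a(x)=2\,s\cdot\mathbb E\big(s^{-1}\cdot(x:a_i)\big).
$$
Consequently $T_a$ is increasing in $x$: to compare $x\le y$, take $s=y^{1/2}$. The same formula shows that $T_{g\cdot a}(g\cdot x)=g\cdot T_a(x)$ for $g\in GL(\M)$.

\begin{lemma}\label{median}
If $a$ is tight, then the set
$$\Sigma(a)=\{x\in P(\M):\ x-T_a(x)\in P(\M)\}$$
has an infimum $\med a$ in $P(\M)$. Moreover:

(a). $d_{3t^2}(\med a,\one)\le12\beta_a(t)+9/t$ for $t\ge1$;

(b). $\med(g\cdot a)=g\cdot\med a$ for $g\in GL(\M)$;

(c). If $b$ is tight and $\int\Delta_t(z_ia_i,z_ib_i)\,d\lambda=0$, then $\med a\le t\med b$;

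(d). $\med$ commutes with $*$-isomorphisms and with reduction by central projections.
\end{lemma}
\begin{proof}
The function $\phi$ is operator monotone. For $u,k\in LS_+(\M)$, the operator
$$\phi(u+k)-\phi(u)=(\one+u)^{-1}k(\one+u+k)^{-1}$$
is a positive contraction of rank at most $\rk(k)$. So for any families $a,b$ and any $x\in P(\M)$ there is $k\in\M_+$ with
\begin{equation}\label{compare}
\Phi_a(x)\le\Phi_{tb}(x)+k,\qquad\psi(k)\le2\int\Delta_t(z_ia_i,z_ib_i)\,d\lambda\quad(\psi\in\Psi).
\end{equation}

Put $\gamma(t)=4\beta_a(t)+3/t$ and $T=T_a$. Suppose that $x\le T(x)+\one$. Taking $b_i=\one$ in \eqref{compare}, we get
$$\one\le2\Phi_a(x)+x^{-1}\le(2t+1)x^{-1}+2k.$$
Compress this by $E_{t^2}^\perp(x)$ and apply Lemma \ref{psi}. We obtain
\begin{equation}\label{sub}
x\le T(x)+\one\quad\Longrightarrow\quad m(E_{t^2}^\perp(x))\le\gamma(t).
\end{equation}
If $x\ge T(x)$, then $\Phi_{a^{-1}}(x^{-1})=\one-\Phi_a(x)\ge\frac12\one$. The same argument, for $x^{-1}$ and $a^{-1}$, gives
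\begin{equation}\label{super}
x\ge T(x)\quad\Longrightarrow\quad m(E_{t^2}^\perp(x^{-1}))\le\gamma(t).
\end{equation}

The set $\{x\in P(\M):x\le T(x)+\one\}$ contains $\one$ and is bounded by \eqref{sub}. By Lemma \ref{mon} and the monotonicity of $T$, it contains the supremum of each of its chains. It is also stable under $x\mapsto T(x)+\one$. Hence it has a maximal element $x_1$, and $x_1=T(x_1)+\one$. Thus $x_1\in\Sigma(a)$.

Given $x,y\in\Sigma(a)$, put $h=(x-T(x)):(y-T(y))\in P(\M)$. The same reasoning applies to the set
$$\{u\in P(\M):\ u\le T(u)+h,\ u\le x,\ u\le y\},$$
which contains $h$ and is stable under $u\mapsto T(u)+h$. It yields an element $u=T(u)+h$ of $\Sigma(a)$ below both $x$ and $y$. So $\Sigma(a)$ is directed downwards. By \eqref{super} and Lemma \ref{mon}, the inverses of its elements have a supremum in $P(\M)$. The inverse of that supremum is $\med a$.

Since $\med a\le x_1$, we have $m(E_{t^2}^\perp(\med a))\le\gamma(t)$. Lemma \ref{mon} gives $m(E_{3t^2}^\perp((\med a)^{-1}))\le2\gamma(t)$. This proves (a). The family $g\cdot a$ is tight by the triangle inequality, and $\Sigma(g\cdot a)=g\cdot\Sigma(a)$, which proves (b). In (c), the operator $k$ in \eqref{compare} vanishes by Lemma \ref{psi}. Hence $T_a\le T_{tb}$ and $\Sigma(tb)\subset\Sigma(a)$, and we apply (b) with $g=t^{1/2}\one$. Finally, the definition of $\Sigma(a)$ involves neither $\mu$ nor $\tau$, and it splits over central decompositions. This gives (d).
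\end{proof}

\begin{theorem}\label{groups}
Let $\M$ be an arbitrary von Neumann algebra and let $G$ be a $t(\M)$-bounded subgroup of $GL(\M)$. Then there are $s\in GL(\M)$ and a central partition $\{e_j\}$ of $\one$ such that
$$
\sup_{g\in G}\|e_js^{-1}gs\|<\infty\qquad\text{for every }j.
$$
If $\M$ is finite, $s$ can be chosen so that $s^{-1}Gs$ consists of unitaries.
\end{theorem}
\begin{proof}
The last assertion follows from the first, because a norm bounded group in a finite von Neumann algebra is similar, within that algebra, to a unitary group \cite{VZ}.

For the first assertion we may assume that $\Z(\M)$ is $\sigma$-finite. By a maximality argument it suffices to find a non-zero central projection $e$, an element $c\in P(e\M)$ and a constant $C$ with $g\cdot c\le Cc$ for all $g\in G$. Indeed, then $\|c^{-1/2}gc^{1/2}\|\le C^{1/2}$.

Since $G$ is bounded, $\beta(t)=\sup_{g\in G}d_t(g\cdot\one,\one)$ tends to zero. Define $\theta$ by $\theta(3t^2)=12\beta(t)+9/t$, and fix $r$ with $\theta(r)<1/4$.

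\emph{Step 1. An equivariant function on the path space.} Let $F\subset G$ be finite and non-empty. Equip $\Omega=F^{\mathbb N}$ with the uniform product measure, and equip $\tM=L^\infty(\Omega)\bar\otimes\M$ with the product trace and the product measure on its center. We keep the notation $\tau,\mu,m,d_t$ for $\tM$. By \eqref{Delta}, this agrees with the earlier notation for elements of $P(\M)$ and their central reductions.

Let $\M_n=\ell^\infty(F^n)\otimes\M\subset\tM$ be the algebra of functions of the first $n$ coordinates. For a word $w\in F^n$, let $\sigma_w$ be the $*$-homomorphism of $LS(\tM)$ induced by the map $\omega\mapsto w\omega$. It is a central reduction followed by an isomorphism, it fixes $LS(\M)$, and
\begin{equation}\label{average}
d_t(x,y)=|F|^{-n}\sum_{w\in F^n}d_t(\sigma_wx,\sigma_wy).
\end{equation}

Put $a_n(\omega)=(\omega_1\cdots\omega_n)\cdot\one$. Then $d_t(a_n,\one)\le\beta(t)$, and $\sigma_ga_{n+1}=g\cdot a_n$ for $g\in F$. Let $x\in P(\tM)$ be the median of $(a_n)$ with respect to a Banach limit, with all $z_i=\one$. Shifting the sequence does not change $T_a$, so Lemma \ref{median} gives $\sigma_gx=g\cdot x$. Denoting by $\bar w\in G$ the product of the letters of $w$, we obtain
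\begin{equation}\label{equiv}
\sigma_wx=\bar w\cdot x,\qquad d_t(x,\one)\le\theta(t).
\end{equation}

\emph{Step 2. Approximation by functions of finitely many coordinates.} We claim that for each $\eps>0$ there are $n$, a central projection $z'\in\M_n$ and $y\in P(\M_n)$ such that
\begin{equation}\label{cyl}
\mu(z')>3/4,\qquad d_{2r}(z'x,z'y)<\eps/(|F|+1).
\end{equation}

Let $q$ be the spectral projection of $x$ for the complement of $[1/r,r]$, and let $z$ be the indicator of $\{\D(q)<1\}$. Then $\mu(z^\perp)\le m(q)<1/4$ and $\tau(zq)\le1$. For $R>r$, let $q_R$ be the spectral projection of $x$ for $[1/R,R]\setminus[1/r,r]$, and put $y_0=\one+zq_R(x-\one)$. Then
$$
R^{-1}\one\le y_0\le R\one,\qquad y_0-\one\in L^1(\tM,\tau),\qquad d_r(zx,zy_0)\le2\theta(R).
$$
Let $y$ be the conditional expectation of $y_0$ onto $\M_n$. It has the same bounds as $y_0$, and $\|y-y_0\|_1\to0$ as $n\to\infty$ by martingale convergence. We have $|y-y_0|\le R^{-1}\one+k$ with $k\ge0$ and $\rk(k)\le R\|y-y_0\|_1$. Hence $d_2(y_0,y)\le2R\|y-y_0\|_1$.

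As $n\to\infty$, the projection $z$ is approximated in measure by central projections $z'\in\M_n$, and
$$
d_{2r}(z'x,z'y)\le2\theta(R)+2R\|y-y_0\|_1+2\mu(z'z^\perp).
$$
Choosing first $R$ and then $n$ large proves \eqref{cyl}.

Write $z'=(z_w)$ and $y=(y_w)$, and put
$$c_w=\bar w^{-1}\cdot y_w\in P(\M),\qquad\eps_w=d_{2r}(z_wx,z_wc_w).$$
By \eqref{equiv}, $\eps_w=d_{2r}(\sigma_w(z'x),\sigma_w(z'y))$. So by \eqref{average} and \eqref{cyl}, the average of $(|F|+1)\eps_w$ over $w\in F^n$ is less than $\eps$. The average of $\mu(z_w)$ exceeds $3/4$.

Let $g\in F$. By invariance, $d_{2r}(z_w\,g\cdot x,z_w\,g\cdot c_w)=\eps_w$. Since $g\cdot x=\sigma_gx$ and $\sigma_g$ fixes $z_w$ and $c_w$, formula \eqref{average} with $n=1$ gives $d_{2r}(z_w\,g\cdot x,z_wc_w)\le|F|\eps_w$. Therefore
\begin{equation}\label{almost}
\begin{split}
d_{4r^2}(z_w\,g\cdot c_w,z_wc_w)&\le(|F|+1)\eps_w\qquad(g\in F),\\
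d_{2rt}(z_wc_w,z_w)&\le\eps_w+\theta(t).
\end{split}
\end{equation}
The left-hand sides involve only operators in $LS(\M)$.

\emph{Step 3. A second median.} Direct the pairs $(F,\eps)$ by increasing $F$ and decreasing $\eps$. Let $I$ be the disjoint union of the sets $F^n$ obtained for these pairs in Step 2. Let $\lambda$ be the limit of the uniform probabilities on these sets along a cofinal ultrafilter. We have central projections $z_i\in\M$ and elements $c_i\in P(\M)$, $i\in I$, and \eqref{almost} yields
$$
\int d_{4r^2}(z_i\,g\cdot c_i,z_ic_i)\,d\lambda=0\quad(g\in G),\qquad\int d_{2rt}(z_ic_i,z_i)\,d\lambda\le\theta(t).
$$
The element $\zeta=\int z_i\,d\lambda$ satisfies $\mu(\zeta)\ge3/4$, so its spectral projection $e$ for $[1/2,1]$ is non-zero. In $e\M$, the family $(ec_i)$ is tight for the mean defined by $\lambda$ and the projections $ez_i$. Let $c$ be its median. By Lemma \ref{median}(b),(c), $g\cdot c\le4r^2c$ for all $g\in G$.
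\end{proof}

\section{Applications to the innerness of derivations}

We use the following standard fact. If $D$ is a bounded derivation from $\A$ into $L^2(\M,\tau)$, then $\xi\mapsto u\xi u^*+D(u)u^*$ is an affine isometric action of the unitary group of $\A$ with bounded orbits. The circumcenter $\xi$ of the orbit of $0$ is fixed. So $D=\delta_\xi$, where $\xi$ lies in the closed convex hull of the elements $D(u)u^*$.

\begin{theorem}\label{structure}
Let $\A$ be a $C^*$-subalgebra of an arbitrary von Neumann algebra $\M$. A derivation $\delta:\A\to LS(\M)$ is continuous if and only if
$$
\delta=\delta_b+c\,\delta_0
$$
for some $b\in LS(\M)$, some $c$ affiliated with $\Z(\M)$, and some bounded derivation $\delta_0:\A\to\M$. If $\M$ is finite, every continuous derivation is inner.
\end{theorem}
\begin{proof}
Derivations of this form are clearly continuous. Conversely, let $\delta$ be continuous. By a maximality argument it suffices to find, below any given non-zero central projection, a non-zero central projection on which $\delta$ is the sum of an inner and a bounded derivation (or is inner, if $\M$ is finite). The norms of the bounded parts are then absorbed in $c$. So we may pass freely to central summands, and we assume that $\Z(\M)$ is $\sigma$-finite.

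Below, $u$ runs over the unitaries of $\A$. The matrices
$$
\rho(u)=\begin{pmatrix}u&\delta(u)\\0&u\end{pmatrix}
$$
form a bounded subgroup of $GL(M_2(\M))$. By Theorem \ref{groups} we may assume that $\|s^{-1}\rho(u)s\|\le C$ for some invertible $s$.

Put $x=ss^*$. From $x^{-1}\le2\operatorname{diag}((x^{-1})_{11},(x^{-1})_{22})$ we see that $x_{22}\in P(\M)$. So we may take the Cholesky factorization of $x$. This changes $s$ by a unitary factor on the right and brings it to the form
$$
s=\begin{pmatrix}\one&b\\0&\one\end{pmatrix}\begin{pmatrix}s_1&0\\0&s_2\end{pmatrix},\qquad s_1,s_2\in P(\M).
$$
With $\delta_1=\delta-\delta_b$, the entries of $s^{-1}\rho(u)s$ give
$$\|s_j^{-1}us_j\|\le C\quad(j=1,2),\qquad\|s_1^{-1}\delta_1(u)s_2\|\le C.$$
Hence $h=(\one+s_1^2+s_2^{-2})^{-1}\in\M$ satisfies
$$
C^{-2}h\le uhu^*\le C^2h,\qquad\|h^{1/2}\delta_1(u)h^{1/2}\|\le C .
$$

We next replace $h$ by an operator commuting with $\A$. Passing to a central summand, we may assume that $\tau(E_t^\perp(h^{-1}))<\infty$ for some $t\ge1$. Then $k=(\one-th)_+$ belongs to $L^2(\M,\tau)$, and $h\le\one-k\le th$. Let $\bar k$ be the element of least norm in the $L^2$-closed convex hull of the operators $uku^*$. It is a positive contraction commuting with $\A$, and $\bar h=\one-\bar k$ satisfies
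$$C^{-2}h\le\bar h\le C^2th.$$
So $\bar h\in P(\M)$, and $\delta_2=\bar h^{1/2}\delta_1(\cdot)\bar h^{1/2}$ is a bounded derivation into $\M$.

The projection $e=E_{1/2}^\perp(\bar k)$ has finite trace and commutes with $\A$ and $\bar h$. If $\M$ is finite, we instead pass to a summand with $\tau(\one)<\infty$ and put $e=\one$. The derivation $\delta_2-e^\perp\delta_2(\cdot)e^\perp$ is bounded into $L^2(\M,\tau)$, and so it is inner. Multiplying on both sides by $\bar h^{-1/2}$, we find that $\delta_1-e^\perp\delta_1(\cdot)e^\perp$ is inner. Finally, $e^\perp\delta_1(\cdot)e^\perp$ is a bounded derivation into $\M$, because $\bar he^\perp\ge\frac12e^\perp$. It vanishes in the finite case.
\end{proof}

\begin{corollary}\label{finite}
Let $\A$ be a $C^*$-subalgebra of a finite von Neumann algebra $\M$. The following conditions are equivalent:

(i). Every derivation $\A\to S(\M)$ is inner;

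(ii). Every derivation $\A\to S(\M)$ is continuous;

(iii). The type $I$ summand of $\A''$ is atomic.
\end{corollary}
\begin{proof}
Conditions (i) and (ii) are equivalent by Theorem \ref{structure}. Since (E2) is automatic in a finite algebra, an exceptional projection exists exactly when (iii) fails. Now apply Theorem \ref{main}.
\end{proof}

For infinite $\M$, Theorems \ref{main} and \ref{structure} show that all derivations $\A\to LS(\M)$ are inner provided that there is no exceptional projection and all bounded derivations $\A\to\M$ are inner. The latter holds for $\A=\M$ by the Kadison--Sakai theorem, which recovers the innerness theorem of \cite{BCS14}. It also holds for every nuclear $\A$, since nuclear $C^*$-algebras are amenable \cite{Ha}.

We do not determine all the inclusions for which bounded derivations are inner. The following proposition shows that the bounded term in Theorem \ref{structure} cannot be omitted. Its bounded part is a variant of a known construction with non-unitarizable representations; compare \cite[Section 13]{PR}.

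\begin{proposition}\label{example}
There are a factor $\M$ of type $II_\infty$, a $C^*$-subalgebra $\A\subset\M$ and a bounded derivation $\A\to\M$ which is not implemented by any element of $LS(\M)$.
\end{proposition}
\begin{proof}
Let $\Gamma$ be a non-abelian free group with left regular representation $\pi$. By \cite[Chapter 2]{Pi} there is a bounded map $c:\Gamma\to B(\ell^2\Gamma)$ with
$$c(gh)=c(g)+\pi_gc(h)\pi_g^*$$
which is not of the form $c(g)=b_0-\pi_gb_0\pi_g^*$ with $b_0$ bounded. Let $\M=L(\Gamma)\bar\otimes B(\ell^2\Gamma)$, and let $\A$ be generated by the unitaries $u_g=\pi_g\otimes\pi_g$. The bounded diagonal operator $T=\bigoplus_{h\in\Gamma}c(h)$ on $\ell^2\Gamma\otimes\ell^2\Gamma$ satisfies $T-u_gTu_g^*=\one\otimes c(g)$. So $\delta=[T,\cdot\,]$ is a bounded derivation from $\A$ into $\M$.

Suppose that $\delta=\delta_b$ with $b\in LS(\M)$. As $\M$ is a factor, $b=b_1+b_2$, where $b_1\in\M$ and $b_2$ has supports of finite trace. Then $\delta_{b_2}=\delta-\delta_{b_1}$ is bounded both into $\M$ and into $L^2(\M,\tau)$. By the fact recalled at the start of this section, it is implemented by an element of $\M$. So we may assume $b\in\M$. Applying the trace of $L(\Gamma)$ to the first leg of $b-u_gbu_g^*=\one\otimes c(g)$, we obtain $c(g)=b_0-\pi_gb_0\pi_g^*$ with $b_0$ bounded. This is a contradiction.
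\end{proof}

\end{document}
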